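# The Laplace expansion in proportional dimension, and for logistic regression in almost linear dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the remainder of the high-dimensional Laplace expansion with numerical constants, uniformly in the dimension $d$, the large parameter $n$ and the order $L$. For analytic integrands, the bound shows that the classical series, in exponentiated form, gives the integral with relative error $e^{-cn}$ whenever $d\le cn$. We also prove the expansion to all orders for the marginal likelihood of logistic regression with Gaussian design, for $d\le n^{1-\delta}$.

## 1. Known results

After an affine change of variables, a Laplace integral takes the form
$$I(f)=\Big(\frac n{2\pi}\Big)^{d/2}\int_{\mathbb R^d}fe^{-nv}\,dx,\qquad v(0)=0,\quad\nabla v(0)=0,\quad\nabla^2v(0)=\mathrm{Id}.$$
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm of a tensor. For fixed $d$, the classical expansion reads
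$$\log I(1)\sim\sum_{k\ge1}b_kn^{-k},\qquad I(f)/I(1)\sim\sum_{k\ge0}a_k(f)n^{-k}.$$
Shun and McCullagh [3] proposed using the logarithmic series in high dimension.

A. Katsevich [1] proved that the first $L$ terms of the series for $I(f)$ have error $O_L((d^2/n)^L)$. The main hypotheses are $d^2\ll n$ and, near $0$,
$$\|\nabla^kv\|\lesssim d^{\lceil k/2\rceil-2},\qquad\|\nabla^kf\|\lesssim d^{\lceil k/2\rceil}.\tag{1}$$

The best general result I know is due to A. Katsevich and A. Katsevich [2]. Assuming bounded derivative norms, they expand $\log I(f)$ and $I(f)/I(1)$ with error $O_L(d^{L+1}/n^L)$, for fixed $L$ and $d^{L+1}/n^L\to0$. There are extra logarithmic factors when $d\lesssim\log n$. They regard the regime $d\asymp n$ as requiring entirely different techniques.

For generalized linear models (GLMs), Barber, Drton and Tan [4] reach $d^3\ll n$ up to logarithms; see also [5]. For the population likelihood with Gaussian design, [1] reaches $d^2\ll n$ using the bound $\|\nabla^kv\|\lesssim1+d^{k/2}/n$. That bound verifies the hypotheses of [2] only when $d^{L+1}\lesssim n$. I know of no Laplace expansion for this model with vanishing relative error beyond $d^2\ll n$.

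## 2. New results

Let $B=\{|x|\le r\}$, and put
$$J=\Big(\frac n{2\pi}\Big)^{d/2}\int_Be^{-nv},\qquad\langle f\rangle=\frac{\int_Bfe^{-nv}}{\int_Be^{-nv}},\qquad T(f)=\frac{\int_{B^c}fe^{-nv}}{\int_Be^{-nv}}.$$
Thus $I(f)=J\,(\langle f\rangle+T(f))$. For $m,j\ge1$ define
$$\gamma_m=\frac{\sup_B\|\nabla^{m+2}v\|}{(m+1)!},\qquad g_j=\frac{\sup_B\|\nabla^jf\|}{j!},$$
$$M_0=1,\qquad M_j=\sum_{s\ge1}\sum_{\substack{m_1+\dots+m_s=j\\ m_i\ge1}}\gamma_{m_1}\cdots\gamma_{m_s},\qquad M_j(f)=\sum_{i=1}^jg_iM_{j-i}.$$

**Theorem 1.** *Let $L\ge1$, $v\in C^{2L+2}(B)$ and $f\in C^{2L}(B)$. Assume $2\gamma_1r\le1$ and $nr^2\ge40d$. Put $D=d+2L+2$ and $\rho^2=100D/n$. Then the remainders*
$$R_L=\log J-\sum_{k=1}^{L-1}b_kn^{-k},\qquad R_L(f)=\langle f\rangle-\sum_{k=0}^{L-1}a_k(f)n^{-k}$$
*satisfy*
$$|R_L|\le200D\Big(\rho^{2L}M_{2L}+e^{-nr^2/16}\sum_{j=0}^{2L-1}\rho^jM_j\Big),\tag{2}$$
$$|R_L(f)|\le\rho^{2L}M_{2L}(f)+e^{-nr^2/16}\sum_{j=1}^{2L-1}\rho^jM_j(f).\tag{3}$$
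*If $v$ is convex, then $T(1)\le2e^{-nr^2/4}$. If $r\ge40\sqrt{d/n}$ and $|f|e^{-nv}\le e^{-\sqrt{dn}|x|/4}$ off $B$, as assumed in [1], then $|T(f)|\le2e^{-r\sqrt{dn}/8}$.*

This contains the rate of [1]. Under (1) we have $\gamma_m\lesssim d^{\lceil m/2\rceil-1}$. A composition of $2L$ has an even part or at least two odd parts, so $M_{2L}\lesssim d^{L-1}$. Likewise $M_{2L}(f)\lesssim d^L$. Both main terms are then $O((d^2/n)^L)$.

**Corollary 2.** *Suppose the derivative norms in Theorem 1 are at most $A$ on a ball of radius $r_0$, and take $r=\min(r_0,1/A)$. For all $1\le d\le nr^2/40$,*
$$|R_L|\le C\,d^{L+1}/n^L,\qquad|R_L(f)|\le C\,(d/n)^L,\qquad C=C(L,A,r_0).$$

Compared with [2], this removes the condition $d^{L+1}/n^L\to0$ and the logarithms, and it improves the error for expectations by a factor $d$. The larger gain comes from letting $L$ grow.

**Corollary 3 (proportional dimension).** *Suppose $\gamma_m\le\tau^m$ and $g_m\le\tau^m$ for all $m\ge1$, with $r=1/(2\tau)$. Whenever $\lambda:=400\tau^2D/n\le1$,*
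$$|R_L|\le400D\lambda^L,\qquad|R_L(f)|\le2\lambda^L.$$
*In particular, if $d\le n/(10^4\tau^2)$, both remainders are at most $(n/\tau^2)e^{-L}$ for every $L\le n/(4000\tau^2)$.*

For fixed $\tau$ and convex $v$, therefore, $O(\log n)$ terms give $I(1)$ to any polynomial relative accuracy when $d\le cn$. Taking $L\asymp n$ gives relative error $e^{-c'n}$. By Cauchy's estimates, the hypothesis holds with a dimension-free $\tau$ if $v$ and $f$ extend holomorphically, with a fixed bound, to a complex ball of fixed radius. Section 4 shows that the range $d\le cn$ is optimal up to the value of $c$.

The second theorem treats a case where the operator norms are too large for Theorem 1. Let $\phi$ be smooth, with $\phi''>0$ and $\sup|\phi^{(k)}|<\infty$ for each $k\ge2$. Let $(X_i,Y_i)$, $i\le n$, be i.i.d. with $X_i\sim N(0,\mathrm{Id}_d)$. Assume that, for some $|x_0|\le1$, the residuals $\eta_i=Y_i-\phi'(X_i\cdot x_0)$ satisfy $|\eta_i|\le1$ and $\mathbb E[\eta_i\mid X_i]=0$. For $0\le\kappa\le d$ put
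$$\mathcal L(x)=\sum_{i=1}^n\big[\phi(X_i\cdot x)-Y_i\,X_i\cdot x\big]+\frac\kappa2|x|^2.$$
The choice $\phi(s)=\log(1+e^s)$ gives logistic regression with a flat or Gaussian prior. Taking $\eta_i=\kappa=0$ gives the population likelihood of [1]. Let $\hat x$ minimize $\mathcal L$, and let $b_k$ be the coefficients for the phase $\mathcal L/n$.

**Theorem 4 (GLMs).** *Fix $\phi$, $L\ge1$ and $\delta>0$. There is $C$ such that the following holds for every $a>0$, all $n\ge n_0(a,\phi,L,\delta)$ and all $d\le n^{1-\delta}$. With probability at least $1-n^{-a}$, the minimizer exists and*
$$\Big|\log\int_{\mathbb R^d}e^{-\mathcal L}+\mathcal L(\hat x)+\frac12\log\det\frac{\nabla^2\mathcal L(\hat x)}{2\pi}-\sum_{k=1}^{L-1}b_kn^{-k}\Big|\le(\log n)^C\,\frac{d^{L+1}}{n^L}.$$

The error tends to zero as soon as $L\ge1/\delta$. I do not determine the power of the logarithm, and Theorem 4 does not cover $d\asymp n$.

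**Methods.** Both proofs iterate integration by parts, as in the Stein and Schwinger–Dyson equations. Uniformity in $L$ comes from a classical fact: complex-tangential derivatives of holomorphic functions on a ball cost only half an order [6, §6.4]. Theorem 4 uses the scaling interpolation of [1] and leave-one-out ideas, developed for estimators in [7, 8] and for posteriors in [9].

## 3. Proof of Theorem 1

Put $\sigma^2=3D/n$. Since $2\gamma_1r\le1$, Taylor's theorem gives on $B$
$$x\cdot\nabla v\ge|x|^2/2,\qquad|x|^2/3\le v\le2|x|^2/3.\tag{4}$$
Let $v_k$ be the degree-$k$ Taylor term of $v$. For $1\le M\le2L$,
$$\Big|\nabla v(x)-x-\sum_{m=1}^{M-1}\nabla v_{m+2}(x)\Big|\le\gamma_M|x|^{M+1}.\tag{5}$$

### 3.1. Integration by parts

Define
$$\beta(p)=\frac{\int_{\partial B}pe^{-nv}}{nr\int_Be^{-nv}},\qquad\beta=\beta(1).$$
For a homogeneous polynomial $p$ of degree $k\ge1$, the divergence theorem applied to $e^{-nv}\nabla p$ gives
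$$\langle\nabla v\cdot\nabla p\rangle+k\beta(p)=n^{-1}\langle\Delta p\rangle.\tag{6}$$
Taking $p=|x|^{2q}$ and using (4),
$$\tfrac12\langle|x|^{2q}\rangle+\beta r^{2q}\le\frac{d+2q-2}n\langle|x|^{2q-2}\rangle.$$
By induction and the AM–GM inequality, for integers $q\ge1$,
$$\max\big(\langle|x|^{2q}\rangle,\ \beta r^{2q}\big)\le\big(2(d+q)/n\big)^q.\tag{7}$$
For $q=\lceil nr^2/8\rceil$ we have $2(d+q)/(nr^2)\le0.35<1/e$. Hence $\beta\le e^{-nr^2/8}$, and
$$\beta r^k=\beta^{1/2}(\beta r^{2k})^{1/2}\le e^{-nr^2/16}\sigma^k\qquad(1\le k\le2L+2).\tag{8}$$

### 3.2. Two operators

For $p$ homogeneous of degree $k$, let
$$[p]=\sup\{|p(z)|:z\in\mathbb C^d,\ |z|\le1\}.$$
Banach's theorem [10] states that a symmetric multilinear form on a real or complex Hilbert space has the same norm as its polynomial. So the complex $k$-linear form of $p$ has norm $[p]$. For $k\ge1$ put
$$Sp=\frac{\Delta p}k,\qquad K_mp=-\frac{\nabla v_{m+2}\cdot\nabla p}k.$$

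**Lemma 5.** $[Sp]\le3(d+k)[p]$ *and* $[K_mp]\le2^m\gamma_m[p]$.

*Proof.* Fix $|z|\le1$. Choose a real orthonormal basis in which $\operatorname{Re}z$ and $\operatorname{Im}z$ lie in the span of the first $\min(2,d)$ vectors. In these directions Banach's theorem gives $|\partial_i^2p(z)|\le k^2[p]$.

In every other direction, $|z+\zeta e_i|^2=|z|^2+|\zeta|^2$ for $\zeta\in\mathbb C$. Cauchy's estimate on the circle $|\zeta|^2=2/k$ gives
$$|\partial_i^2p(z)|\le k(1+2/k)^{k/2}[p]\le ek[p].$$
Summing over $i$ proves the first bound.

Expanding in real and imaginary parts,
$$|\nabla v_{m+2}(z)|\le\gamma_m(|\operatorname{Re}z|+|\operatorname{Im}z|)^{m+1}\le2^m\gamma_m.$$
Banach's theorem now gives the second bound. ∎

The plain trace bound would give $dk$ in place of $d+k$. This difference is what allows $d\asymp n$.

### 3.3. The recursion

**Proposition 6.** *Let $N\in\{2L,2L+2\}$, and suppose $|F-\sum_{j<N}F_j|\le g_N|x|^N$ on $B$. Here $F_0$ is constant and, for $j\ge1$, $F_j$ is homogeneous of degree $j$, with real multilinear norm at most some number $g_j$. If $N=2L+2$, assume $g_1=g_2=0$. Define $M_j(F)=\sum_ig_iM_{j-i}$, omitting terms with $g_i=0$. Then*
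$$\Big|\langle F\rangle-\sum_{\ell<N/2}a_\ell(F)n^{-\ell}\Big|\le\rho^NM_N(F)+e^{-nr^2/16}\sum_{j=1}^{N-1}\rho^jM_j(F),$$
*where the $a_\ell(F)$ do not depend on $n$. Moreover $a_\ell(F)=0$ if $F_j=0$ for all $j\le2\ell$.*

*Proof.* By (5), (6) and Euler's identity $x\cdot\nabla p=kp$,
$$\langle p\rangle=n^{-1}\langle Sp\rangle+\sum_{m=1}^{M-1}\langle K_mp\rangle+E,\qquad|E|\le[p]\big(\gamma_M\langle|x|^{k+M}\rangle+\beta r^k\big).\tag{9}$$

First replace $F$ by $\sum_{j<N}F_j$. By (7), this costs at most $g_N\sigma^N$.

A *term* is an expression $n^{-\ell}\langle p\rangle$, where $p$ is obtained from some $F_j$ by applying $K_{m_1},\dots,K_{m_s}$ in this order, interleaved with $\ell$ copies of $S$. Its *order* is $\omega=j+\sum m_i$, and its degree is $k=\omega-2\ell$.

Starting from the terms $\langle F_j\rangle$, repeatedly apply (9), with $M=N-\omega$, to every nonconstant term. All resulting terms have order less than $N$. Each step either raises the order, or preserves it and lowers the degree, so the process terminates. The remaining terms are constants, with $\omega=2\ell<N$. Collecting them defines $a_\ell(F)$ and proves the last assertion.

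For a nonconstant term, $j\ge1$ and $[F_j]\le2^jg_j$. Lemma 5 gives
$$n^{-\ell}[p]\le\sigma^{2\ell}2^\omega g_j\gamma_{m_1}\cdots\gamma_{m_s}.$$
The exponent $k+M=N-2\ell$ is even. By (7) and (8), the error produced by this term is at most
$$2^\omega g_j\gamma_{m_1}\cdots\gamma_{m_s}\big(\gamma_{N-\omega}\sigma^N+e^{-nr^2/16}\sigma^\omega\big).$$
Since $s+1\le\omega$, the number of terms with given $(j,m_1,\dots,m_s)$ is at most
$$\sum_{\ell\le\omega/2}\binom{s+\ell}s=\binom{s+\lfloor\omega/2\rfloor+1}{s+1}\le2^{3\omega/2}.$$

Now sum the errors, using $2^{5/2}\sigma\le\rho$. The products $g_j\gamma_{m_1}\cdots\gamma_{m_s}$ of order $\omega$ sum to $M_\omega(F)$. The products $g_j\gamma_{m_1}\cdots\gamma_{m_s}\gamma_{N-\omega}$ over all orders, together with $g_N$, sum to $M_N(F)$. ∎

Taking $F=f$ and $N=2L$ gives (3).

### 3.4. The logarithm

Let $u=\frac12x\cdot\nabla v-v$, and regard $n$ as a real parameter with $v$ and $r$ fixed. By (6) with $p=|x|^2$,
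$$\partial_n\log J=\frac d{2n}-\langle v\rangle=\langle u\rangle+\frac{\beta r^2}2.$$

The Taylor terms of $u$ are $(j/2-1)v_j$ for $j\ge3$. By (5) and Taylor's theorem for $v$, the remainder of order $2L+2$ is at most $(\frac12+\frac1{2L+2})\gamma_{2L}|x|^{2L+2}$. So Proposition 6 applies with $N=2L+2$, $g_1=g_2=0$ and $g_j=\gamma_{j-2}$ for $j\ge3$. With these choices $M_1(u)=M_2(u)=0$, $M_{j+2}(u)=M_j$ for $j\ge1$, and $a_0(u)=a_1(u)=0$.

The hypotheses persist when $n$ increases, and $J\to1$ as $n\to\infty$ by (4) and dominated convergence. Integrate from $n$ to $\infty$, using
$$\int_n^\infty\Big(\frac{100D}s\Big)^{(j+2)/2}ds=\frac{200D}j\rho^j,\qquad\int_n^\infty\frac{r^2}2e^{-sr^2/8}ds=4e^{-nr^2/8}.$$
This gives (2) with $b_k=-a_{k+1}(u)/k$. The last integral is absorbed by the $j=0$ term. Letting $n\to\infty$ in (2) and (3) shows that our coefficients are the classical ones, by uniqueness of asymptotic expansions.

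### 3.5. Tails

Put $R^2=nr^2/d\ge40$. By (4) and Markov's inequality for a Gaussian vector, $J\ge\frac12(3/4)^{d/2}$.

Suppose $|f|e^{-nv}\le e^{-a|x|/r}$ off $B$, with $a\ge2d$. Use polar coordinates and the inequalities $\Gamma(d/2+1)\ge(d/2e)^{d/2}$ and $s^{d-1}\le e^{(d-1)(s-1)}$. This gives
$$J|T(f)|\le(eR^2)^{d/2}\,d\int_1^\infty s^{d-1}e^{-as}ds\le(eR^2)^{d/2}e^{-a}.$$
Hence $|T(f)|\le2(2R)^de^{-a}$.

If $v$ is convex and $f=1$, then (4) permits $a=R^2d/3$, and $\log(2R)\le R^2/12$. Under the condition of [1] we take $a=Rd/4$, and $\log(2R)\le R/8$ for $R\ge40$. This completes the proof of Theorem 1. ∎

## 4. The corollaries and sharpness

**Proof of Corollary 2.** The quantities $\rho$, $M_j$ and $M_j(f)$ are bounded in terms of $L,A,r_0$. Also $D\le(2L+3)d$ and $e^{-nr^2/16}\le Cn^{-L}$. Apply Theorem 1. ∎

**Proof of Corollary 3.** There are $2^{j-1}$ compositions of $j$, so $M_j$ and $M_j(f)$ are at most $(2\tau)^j$. Moreover $(2\tau\rho)^2=\lambda$, $2\gamma_1r\le1$ and $nr^2=100D/\lambda\ge40d$. So Theorem 1 applies, and the exponential term in each of (2) and (3) is at most $2Le^{-12L/\lambda}\le\lambda^L$. This proves the first assertion.

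In the stated range, $D\le3d+2L\le8n/(10^4\tau^2)$, so $\lambda\le0.32<1/e$. Also $400D\le n/\tau^2$. ∎

**Sharpness.** Let $d$ be even, and let $v=-\frac12\log(1-|x|^2)$ on the open unit ball and $v=+\infty$ elsewhere. This function is convex. It extends holomorphically to the complex ball of radius $3/4$ with an absolute bound, so Corollary 3 applies with an absolute $\tau$. The beta integral gives
$$\log I(1)=-\sum_{i=1}^{d/2}\log(1+2i/n).$$
The Taylor remainder of $\log(1+x)$ after degree $L-1$ is $(-1)^{L-1}\int_0^xs^{L-1}(1+s)^{-1}ds$. Therefore
$$\Big|\log I(1)-\sum_{k<L}b_kn^{-k}\Big|\ge\frac{d\,(d/n)^L}{2L(L+1)(1+d/n)}.$$
For $L\le d$, this matches Corollary 3 up to a factor $C^L$. For $d\ge2n$, it is at least $d/9$ for every $L$, so no truncation is accurate.

## 5. Proof of Theorem 4

Put $\varepsilon=d/n\le n^{-\delta}$, and let $X$ be the matrix with rows $X_i$. A quantity is *negligible* if it is $O(n^{-a})$ for every $a$. We write $A\prec A'$ if $|A|\le(\log n)^CA'$ outside an event of negligible probability. These bounds are uniform in $d$, in the model parameters, in the indices $i,j\le n$, and in the parameter $t\in[0,1]$ introduced below. In particular, we may take maxima over indices.

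### 5.1. Leaving one observation out

Let $\mathcal L^j$ be $\mathcal L$ without observation $j$. Let $\hat x^j$ be its minimizer, set to $0$ if there is none.

**Lemma 7.** *Outside an event of negligible probability, the following hold.*

1. *$\|X\|\le3\sqrt n$ and $\max_i|X_i|\le\sqrt d\log n$.*
2. *$\nabla^2\mathcal L\succeq\nabla^2\mathcal L^j\succeq cn\,\mathrm{Id}$ on $\{|x|\le3\}$, and $\nabla^2\mathcal L\preceq Cn\,\mathrm{Id}$ everywhere.*
3. *All the minimizers exist and have norm at most $2$, and $|\hat x-\hat x^j|\prec\sqrt d/n$.*

*Proof.* Part 1 consists of standard Gaussian bounds [11], and it implies the upper bound in part 2.

For $|x|\le3$ and $|e|=1$, the set $\{z:|z\cdot x|\le9,\ |z\cdot e|\ge1/4\}$ has Gaussian measure at least $1-\frac19-\frac14>\frac12$. These sets are Boolean combinations of four half-spaces, so they form a class of VC dimension $O(d)$. The expected uniform deviation of their empirical measures is thus $O(\sqrt\varepsilon)$ [11, §8.3]. By the bounded differences inequality, with probability $1-e^{-cn}$ each set contains at least $n/3$ of the $X_i$. Since $\min_{[-9,9]}\phi''>0$, the lower bound follows.

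Each coordinate of $\sum_i\eta_iX_i$ is a sum of independent centered sub-Gaussian variables. So $|\nabla\mathcal L(x_0)|\prec\sqrt{nd}$, and likewise for $\mathcal L^j$. By part 2 and convexity, the minimizers exist and lie at distance $\prec\sqrt\varepsilon$ from $x_0$. Since $X_j$ is independent of $\hat x^j$,
$$|\nabla\mathcal L(\hat x^j)|\le\big(1+C|X_j\cdot(\hat x^j-x_0)|\big)|X_j|\prec\sqrt d.$$
Strong convexity completes the proof. ∎

Call this event $\mathcal G$. Objects depending on the full data may be defined arbitrarily off $\mathcal G$. Put $\theta=X\hat x$ and $\theta^j=X\hat x^j$, so that
$$|\theta-\theta^j|\prec\sqrt\varepsilon.\tag{10}$$
For $t\in[0,1]$ define
$$\psi_t(\vartheta,s)=s^2\int_0^1(1-a)\phi''(\vartheta+ats)\,da,\qquad U_t(y)=\sum_i\psi_t(\theta_i,X_i\cdot y)+\frac\kappa2|y|^2.$$
For $t>0$ we have $U_t(y)=t^{-2}[\mathcal L(\hat x+ty)-\mathcal L(\hat x)]$. Define $U^j_t$ in the same way, using $\theta_i^j$ and omitting $i=j$.

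Let $\mu_t$ be the probability measure proportional to $e^{-U_t}$. Then $\mu_0=N(0,Q)$ with $Q=\nabla^2\mathcal L(\hat x)^{-1}$. Put $P=XQX^\top$.

On $\mathcal G$, both $U_t$ and $U_t^j$ are $cn$-strongly convex on the unit ball and minimized at $0$. Also $U_t\le Cn|y|^2$ everywhere, and convexity gives $U_t\ge cn|y|/2$ for $|y|\ge1$. Since $d\log n=o(n)$, for each fixed $q\ge0$ and large $n$,
$$\int_{|y|>1}|y|^qd\mu_t\le(Cn)^{d/2}\int_{|y|>1}|y|^qe^{-cn|y|/2}dy\le e^{-c'n}.\tag{11}$$

### 5.2. Decoupling

We use standard consequences of the Bakry–Émery criterion [12]. Let $\nu\propto e^{-U}$ on a ball, with $\nabla^2U\succeq\alpha\,\mathrm{Id}$. Then, for $\Lambda$-Lipschitz $F$ and probability measures $\nu'$ with smooth positive density on the ball,
$$\nu(|F-\nu F|>s)\le2e^{-\alpha s^2/(2\Lambda^2)},\tag{12}$$
$$\frac\alpha2|\operatorname{mean}\nu'-\operatorname{mean}\nu|^2\le\mathrm{KL}(\nu'\|\nu)\le\frac1{2\alpha}\int\Big|\nabla\log\frac{d\nu'}{d\nu}\Big|^2d\nu'.\tag{13}$$

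Fix $\ell$. Given the data, draw independently $y_0\sim\mu_t$ and $y_1,\dots,y_\ell\sim\mu_0$. Let $\mathcal F_j$ be the $\sigma$-field generated by these samples and the observations other than $j$.

**Lemma 8.** *We have $\|Xy_a\|_\infty\prec\sqrt\varepsilon$ for each $a$. Moreover $X_j\cdot q\prec|q|$, uniformly over $\mathcal F_j$-measurable random vectors $q\in\mathbb R^d$.*

*Proof.* Let $\nu\propto e^{-U_t}$ and $\nu^j\propto e^{-U_t^j}$ be probability measures on the unit ball, with means $m$ and $m^j$. Integration by parts as in (6) gives $\int|y|^2d\nu^j\le d/(cn)$. Since $\nu^j$ is independent of $X_j$, it follows that $X_j\cdot m^j\prec\sqrt\varepsilon$.

Let $\Phi=U_t-U_t^j$. We have $\partial_s\psi_t=s\int_0^1\phi''(\vartheta+ats)\,da$. This function and its $\vartheta$-derivative are bounded by $C|s|$. Hence by (10), simultaneously for all $y$,
$$|\nabla\Phi(y)|\le C\big(\|X\|\,|\theta-\theta^j|+|X_j|\big)\|Xy\|_\infty\prec\sqrt d\,\|Xy\|_\infty.\tag{14}$$

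Put $H^2=\int\|Xy\|_\infty^2d\nu$. Applying (13) with reference measure $\nu^j$,
$$\mathrm{KL}(\nu\|\nu^j)\prec\varepsilon H^2,\qquad|m-m^j|\prec H\sqrt{\varepsilon/n}.$$
So $X_j\cdot m\prec\sqrt\varepsilon+\varepsilon H$ for every $j$. By (12), each $X_i\cdot(y-m)$ is sub-Gaussian under $\nu$ at scale $\prec\sqrt\varepsilon$. Therefore $H\prec\sqrt\varepsilon+\varepsilon H$. Since $\varepsilon\le n^{-\delta}$, we conclude that $H\prec\sqrt\varepsilon$. Together with (11) and (12), this proves the first assertion. By Pinsker's inequality, it also gives $\mathrm{TV}(\nu,\nu^j)\le1/4$.

By (14), $\Phi$ has Lipschitz constant $\prec\sqrt d$ on the convex set $\{|y|\le1,\ \|Xy\|_\infty\le1\}$. The complement of this set has negligible $\nu$-measure. Apply (12) to a Lipschitz extension of $\Phi$ from this set. Since $n/d\ge n^\delta$, we obtain a set $G$, with $\nu(G^c)$ negligible, on which $\Phi$ oscillates by at most $2$.

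Now $\nu^j(G)\ge1/2$ and $d\nu/d\nu^j\propto e^{-\Phi}$, so $d\nu/d\nu^j\le2e^2$ on $G$. Thus, outside a negligible set of data,
$$\mu_t\le2e^2\nu^j+\text{a measure of negligible mass}.$$
The same holds at $t=0$.

We may therefore bound the probability of $|X_j\cdot q|>|q|\log n$ by drawing the samples from the leave-one-out measures instead. This costs a factor $(2e^2)^{\ell+1}$ and a negligible additive term. Under the new law, $X_j$ is a standard Gaussian vector independent of $\mathcal F_j$, so the probability is negligible. ∎

### 5.3. Stable vectors

Call a random vector $u\in\mathbb R^n$ *stable* if $\|u\|_\infty\prec1$ and, for each $j$, there is an $\mathcal F_j$-measurable $u^j$ with $|u-u^j|\prec1$. Then $\|u^j\|_\infty\prec1$, so we may always assume $u_j^j=0$.

A *weight* is a deterministic continuous function $h(\vartheta,s)$ that is bounded and Lipschitz in $\vartheta$, with constants independent of $s,n,t$.

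**Lemma 9.** *The vectors $Xy_a/\sqrt\varepsilon$ and $(h(\theta_i,X_i\cdot y_0))_i$, for any weight $h$, are stable. Entrywise products of stable vectors are stable. If $u$ is stable, so is $Pu$.*

*Proof.* For the first assertion, construct $u^j$ by setting coordinate $j$ to zero and replacing $\theta_i$ by $\theta_i^j$. Then use Lemma 8 and (10). For products, use $uu'-u^ju'^j=(u-u^j)u'+u^j(u'-u'^j)$.

For the last assertion, let $w_i=\phi''(\theta_i)$ and $w_i^j=\phi''(\theta_i^j)\mathbf 1_{i\ne j}$, so that $|w-w^j|\prec1$. Put
$$Q^j=(X^\top\operatorname{diag}(w^j)X+\kappa\,\mathrm{Id})^{-1},\qquad\widetilde P=XQ^jX^\top.$$
Lemma 7 gives $\|Q^j\|\le C/n$ and $\|\widetilde P\|\le C$. It also shows that row $j$ of $\widetilde P$ has norm $\prec\sqrt\varepsilon$. The resolvent identity gives $P-\widetilde P=\widetilde P\operatorname{diag}(w^j-w)P$, and hence
$$Pu=\widetilde Pu^j+\widetilde P\zeta,\qquad\zeta=u-u^j+\operatorname{diag}(w^j-w)Pu,\qquad|\zeta|\prec1+\|Pu\|_\infty.\tag{15}$$

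Since $u^j_j=0$, the vector $q=Q^jX^\top u^j$ is $\mathcal F_j$-measurable. It satisfies $|q|\prec1$, so Lemma 8 gives $(\widetilde Pu^j)_j=X_j\cdot q\prec1$. Take coordinate $j$ in (15) and maximize over $j$:
$$\|Pu\|_\infty\prec1+\sqrt\varepsilon\,(1+\|Pu\|_\infty).$$
Since $\varepsilon\le n^{-\delta}$, we get $\|Pu\|_\infty\prec1$, and so $|\zeta|\prec1$. The vector $Xq$ with coordinate $j$ set to zero is $\mathcal F_j$-measurable. By (15), it lies at distance $\prec1$ from $Pu$. ∎

### 5.4. Diagrams

A *diagram* is a fixed connected multigraph $(V,E)$, with loops allowed, in which each vertex $a$ carries a weight $h_a$ and $k_a\ge0$ *legs*. With $\xi=Xy$, its value and order are
$$\mathcal D(y)=\sum_{i:V\to\{1,\dots,n\}}\ \prod_{ab\in E}P_{i_ai_b}\prod_{a\in V}h_a(\theta_{i_a},\xi_{i_a})\,\xi_{i_a}^{k_a},\qquad\omega=2(|E|-|V|+1)+\sum_ak_a.$$

**Lemma 10.** $\displaystyle\int_0^1|\mu_t(\mathcal D)|\,dt\prec n\varepsilon^{\omega/2}$.

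*Proof.* Choose a rooted spanning tree, and number the remaining edges $1,\dots,\ell$, where $\ell=|E|-|V|+1$. On the $b$th of these edges, substitute
$$P_{ii'}=\mathbb E\big[(Xy_b)_i(Xy_b)_{i'}\mid\text{data}\big].$$
Put $y=y_0$. Extract $\sqrt\varepsilon$ from each of the $\omega$ factors of the form $(Xy_b)_i$, $0\le b\le\ell$. Summing over the vertices from the leaves towards the root gives
$$\mu_t(\mathcal D)=\varepsilon^{\omega/2}\,\mathbb E[W_t\mid\text{data}],\qquad W_t=\sum_iu_i.$$
Here $u$ is built from the basic vectors of Lemma 9 by finitely many entrywise products and applications of $P$. So $u$ is stable and $W_t\prec n$.

On $\mathcal G$, (11) gives the crude bound $\mathbb E[W_t^2\mid\text{data}]\le n^{C'}$. By Cauchy–Schwarz,
$$\mathbb E\big[\mathbf 1_{\mathcal G}|W_t|\,\mathbf 1\{|W_t|>n(\log n)^C\}\big]$$
is negligible, uniformly in $t$, for suitable $C$. Integrate over $t$ and apply Markov's inequality. ∎

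### 5.5. The expansion

Let $Z(t)=\int e^{-U_t}$ and $N=2L+2$. The quantity to be expanded in Theorem 4 is $\log Z(1)-\log Z(0)$, and
$$(\log Z)'(t)=-\mu_t\Big(\sum_i\partial_t\psi_t(\theta_i,\xi_i)\Big).$$
Taylor's theorem gives, for any $M\ge1$,
$$\partial_t\psi_t=\sum_{k=3}^Nt^{k-3}s^kh_k,\qquad\chi_t:=\partial_s\psi_t-\phi''(\vartheta)s=\sum_{m=1}^Mt^ms^{m+1}\tilde h_m.\tag{16}$$
In each sum, every coefficient but the last is a constant multiple of some $\phi^{(p)}(\vartheta)$, $p\ge3$. The last is an integral over $a\in[0,1]$ of some $\phi^{(p)}(\vartheta+ats)$, $p\ge3$, against a fixed bounded kernel. So all the coefficients are weights.

Call a diagram *pure* if its weights depend on neither $s$ nor $t$. By (16), $(\log Z)'$ is a sum of terms $t^{\omega-3}\mu_t(\mathcal D)$, where $\mathcal D$ has order $3\le\omega\le N$ and is pure unless $\omega=N$.

Since $\nabla U_t=Q^{-1}y+\sum_kX_k\chi_t(\theta_k,\xi_k)$, integration by parts gives, for polynomials $F(\xi)$,
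$$\mu_t(\xi_iF)=\sum_kP_{ik}\,\mu_t\big(\partial_kF-\chi_t(\theta_k,\xi_k)F\big).$$
Apply this to one leg of a pure diagram of order $\omega<N$, using (16) with $M=N-\omega$. Two kinds of terms result.

- The derivative term joins the leg to another leg. It adds one edge and removes two legs, so the order is unchanged.
- The $m$th term of $\chi_t$ replaces the leg by an edge to a new vertex with $m+1$ legs. The order rises by $m$ and a factor $t^m$ appears. The new diagram is pure unless its order is $N$.

Both operations preserve connectedness and the form $t^{\omega-3}\mu_t(\mathcal D)$. Each raises the order, or preserves it and lowers the number of legs. After finitely many steps, only diagrams of order $N$ and pure diagrams without legs remain. The latter have even order between $4$ and $N-2$, and depend on neither $y$ nor $t$. Hence
$$(\log Z)'(t)=\sum_{k=1}^{L-1}c_kt^{2k-1}+t^{2L-1}\sum_{\mathcal D}\mu_t(\mathcal D),\tag{17}$$
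where the $c_k$ depend only on the data, and the last sum has $O_L(1)$ diagrams, all of order $2L+2$.

For fixed data in $\mathcal G$, the last sum is bounded in $t$ by (11). So
$$\log\frac{Z(t)}{Z(0)}=\sum_{k=1}^{L-1}\frac{c_k}{2k}t^{2k}+O(t^{2L})\qquad(t\to0).$$
The ratio $Z(t)/Z(0)$ is the normalized Laplace integral with phase $\mathcal L/n$ and large parameter $n/t^2$. Uniqueness of asymptotic expansions gives $c_k/(2k)=b_kn^{-k}$.

Finally, integrate (17) over $[0,1]$. By Lemma 10, the remainder is $\prec n\varepsilon^{L+1}=d^{L+1}/n^L$. ∎

## References

1. A. Katsevich, *The Laplace asymptotic expansion in high dimensions*, arXiv:2406.12706.
2. A. Katsevich and A. Katsevich, *High-dimensional Laplace asymptotics up to the concentration threshold*, arXiv:2602.23151.
3. Z. Shun and P. McCullagh, *Laplace approximation of high dimensional integrals*, J. Roy. Statist. Soc. B 57 (1995).
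4. R. F. Barber, M. Drton and K. M. Tan, *Laplace approximation in high-dimensional Bayesian regression*, arXiv:1503.08337.
5. Y. Tang and N. Reid, *Laplace and saddlepoint approximations in high dimensions*, arXiv:2107.10885.
6. W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.
7. N. El Karoui, D. Bean, P. Bickel, C. Lim and B. Yu, *On robust regression with high-dimensional predictors*, PNAS 110 (2013).
8. P. Sur and E. Candès, *A modern maximum-likelihood theory for high-dimensional logistic regression*, PNAS 116 (2019).
9. M. Sáenz and P. Sur, *Characterizing finite-dimensional posterior marginals in high-dimensional GLMs via leave-one-out*, arXiv:2601.00091.
10. S. Banach, *Über homogene Polynome in $(L^2)$*, Studia Math. 7 (1938).
11. R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
12. D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014, Chapters 5 and 9.
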